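# A short proof of Häggström's uniqueness conjecture for the random-cluster model on the wired tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Häggström conjectured in 1996 that the random-cluster model on the wired $\Delta$-regular tree has a unique Gibbs measure whenever $p>q/(\Delta+q-2)$. Blanca, Gheissari, Park and Zhang proved this in 2026. We give a much shorter proof. Every Gibbs measure is squeezed between two spherically symmetric finite models. The series and parallel laws reduce these models by a map of one variable, and the AM–GM inequality shows that this map is a global contraction. The method also gives exponential decay of boundary influence, and it extends the theorem to every locally finite tree of minimum degree at least $\Delta$.

## 1. Introduction

Fix a real $q\ge1$, a parameter $p\in(0,1)$ and an integer $d=\Delta-1\ge2$.

Consider a finite multigraph whose edges carry *resistances* $r_e\in[0,\infty)$. Its random-cluster measure gives a set $\omega$ of open edges a probability proportional to
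$$
q^{c(\omega)}\prod_{e\notin\omega}r_e, \tag{1}
$$
where $c(\omega)$ counts the open clusters, including isolated vertices. This is the usual model with edge parameters $1/(1+r_e)$. Given the other edges, $e$ is open with probability $1/(1+r_e)$ if its endpoints are already connected, and with probability $1/(1+qr_e)$ otherwise.

Tree edges will always have resistance $\rho=(1-p)/p$. For them, these two probabilities are $p$ and
$$
\hat p=\frac1{1+q\rho}=\frac{p}{p+q(1-p)}\le p .
$$

A *wired measure* on an infinite, locally finite tree is a law for a random edge set $\omega$ that satisfies the following DLR condition. For every finite edge set $\Lambda$, the conditional law of $\omega\cap\Lambda$ given $\omega\setminus\Lambda$ is almost surely the random-cluster measure on $\Lambda$, with two vertices identified if they lie in the same cluster of $\omega\setminus\Lambda$ or if both lie in infinite clusters of $\omega\setminus\Lambda$. This is the definition used in [1]. No invariance under automorphisms is assumed.

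**Theorem 1.** *Let $\Delta\ge3$, $q\ge1$ and $p>p_{\mathsf s}:=q/(\Delta+q-2)$. Then the $\Delta$-regular tree has exactly one wired measure.*

We use the hypothesis $p>p_{\mathsf s}$ in the equivalent form
$$
\lambda:=\frac1{d\hat p}<1 .
$$

### Previous results

Häggström [4] showed that for $q>2$ uniqueness fails on an interval of values of $p$ ending at $p_{\mathsf s}$. He conjectured Theorem 1 ([4, Conjecture 1.9]; see also [2, Conjecture 10.97]). Jonasson [6] proved uniqueness when $\hat p$ exceeds a threshold of order $(\log d)/d$. Grimmett and Janson [3] extended that result to other boundary conditions.

The conjecture was settled by Blanca, Gheissari, Park and Zhang [1, Theorem 1.1], and theirs is the only proof we know of. Park [8] adapted its structure to $q<1$. The paper [1] also gives applications to Glauber dynamics, since extended by Li [7]. We do not treat dynamics here.

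### What is new

The proof in [1, §2 and Appendices A–B] has five stages:

1. It derives a recursion for vertex-dependent messages under a random boundary condition.
2. It classifies the fixed points of the homogeneous recursion by a second-derivative analysis.
3. It uses Chernoff and union bounds at an intermediate height to keep all messages away from a repelling fixed point.
4. It drives the messages into a neighbourhood of the attracting fixed point, where the recursion contracts.
5. It converts the message bounds into bounds on connection probabilities, then on edge marginals, then on total variation.

We use two observations instead.

- **The random boundary can be replaced by a deterministic one.** After averaging, it dominates the boundary condition in which every leaf is tied to infinity by the same weak edge. Only the textbook series and parallel laws are then needed, and they give the whole law on a ball. This replaces stages 1, 3 and 5.
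- **Written in terms of resistances, the recursion is a global contraction.** Its Lipschitz constant is $1/(d\hat p)$, which is below 1 exactly when $p>p_{\mathsf s}$. This replaces stages 2 and 4.

Several ingredients are borrowed. The comparison with supercritical percolation is used in [1, 3, 6], and a ghost vertex is used in [6]. Weakened boundary edges come from the robust phase transitions of Pemantle and Steif [9]; see also [5]. Our map is the standard tree recursion in a different coordinate. A formula equivalent to ours for its derivative, at the fixed point only, appears for another purpose in [1, Appendix C].

Section 2 contains the whole proof of Theorem 1. Section 3 gives two by-products, the second of which appears to be new.

### Standard facts

Write $\preceq$ for stochastic domination. We use three textbook facts; for the first two see [2, Chapters 2–4].

**(F1)** Let $X$ be a random subset of a countable set. Suppose that each element, given the status of all the others, almost surely has probability at least $s$ of lying in $X$. Then $X$ dominates a Bernoulli$(s)$ subset. If these probabilities are at most $s$, then $X$ is dominated by a Bernoulli$(s)$ subset.

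**(F2)** For $q\ge1$, identifying vertices of a finite graph stochastically increases its random-cluster measure.

**(F3)** If $ds>1$, then in Bernoulli$(s)$ bond percolation on the $d$-ary tree the root lies in an infinite cluster with positive probability.

## 2. Proof of Theorem 1

Fix a root. For $n\ge1$, let $E_n$ be the edge set of the ball of radius $n$, and let $L_n$ be the set of vertices at distance $n$ from the root. We use two families of measures on subsets of $E_n$.

- For $W\subseteq L_n$, let $\phi_n^W$ be the random-cluster measure on the ball with the vertices of $W$ identified.
- For $r\ge0$, join every vertex of $L_n$ to one new *ghost* vertex by an edge of resistance $r$. Let $\mu_n^r$ be the marginal on $E_n$ of the random-cluster measure on this graph.

Note that $\mu_n^0=\phi_n^{L_n}$. By (1), $\mu_n^r$ depends smoothly on $r\in[0,\infty)$.

### Step 1: the sandwich

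As in [1], call a random set $W\subseteq L_n$ *$\theta$-wired* if it dominates a Bernoulli$(\theta)$ subset, where $0<\theta\le1$. We claim that every such $W$ satisfies
$$
\mu_n^{a}\ \preceq\ \mathbb E\,\phi_n^W\ \preceq\ \mu_n^0,\qquad\text{where } a=\frac{1-\theta}{\theta}. \tag{2}
$$
Conditioning on the ghost edges gives $\mu_n^a=\mathbb E\,\phi_n^{U}$, where $U$ is the set of leaves whose ghost edge is open. Each ghost edge is open with conditional probability at most $1/(1+a)=\theta$. By (F1) we can couple $U$ and $W$ so that $U\subseteq W\subseteq L_n$. Now (F2) gives (2).

Let $\nu$ be any wired measure. By the DLR condition, its marginal on $E_n$ is $\mathbb E\,\phi_n^W$, where $W$ is the set of vertices of $L_n$ that lie in infinite clusters of $\omega\setminus E_n$. By the one-edge DLR condition and (F1), $\nu$ dominates Bernoulli$(\hat p)$ percolation.

The subtrees below the vertices of $L_n$ are disjoint $d$-ary trees, and $d\hat p>1$. So by (F3), $W$ is $\theta$-wired for some $\theta=\theta(d,\hat p)>0$. Hence there is a finite $a$, independent of $n$ and $\nu$, such that
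$$
\mu_n^a\ \preceq\ \nu|_{E_n}\ \preceq\ \mu_n^0 . \tag{3}
$$

### Step 2: removing one level

The following two replacements preserve the law of the remaining edges. Both are read off from (1).

*Series law.* Two edges of resistances $\rho$ and $r$ that meet at a vertex of degree two act as one edge of resistance
$$
S(r)=\rho+r+q\rho r=\rho+\frac r{\hat p}.
$$
Indeed, the state with both edges open has weight $1$. The other three states have weights $\rho$, $r$ and $q\rho r$, where $q$ accounts for the isolated middle vertex.

*Parallel law.* A bundle of $d$ parallel edges of resistance $x$ acts as one edge of resistance
$$
P(x)=\frac{x^d}{(1+x)^d-x^d}.
$$
Indeed, the numerator is the weight of the all-closed state, and the denominator is the total weight of the other states.

In the graph defining $\mu_{n+1}^r$, apply the series law at each vertex of $L_{n+1}$, and then the parallel law at each vertex of $L_n$. This gives
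$$
\mu_{n+1}^r|_{E_n}=\mu_n^{F(r)},\qquad\text{where } F=P\circ S. \tag{4}
$$

### Step 3: $F$ is a contraction

For $x>0$, the AM–GM inequality gives
$$
(1+x)^d-x^d=\sum_{i=0}^{d-1}x^i(1+x)^{d-1-i}\ \ge\ d\,\bigl(x(1+x)\bigr)^{(d-1)/2}.
$$
Therefore
$$
0<P'(x)=\frac{d\,\bigl(x(1+x)\bigr)^{d-1}}{\bigl((1+x)^d-x^d\bigr)^2}\le\frac1d .
$$
Since $S>0$ and $S'=1/\hat p$, we obtain
$$
0<F'(r)\le\frac1{d\hat p}=\lambda<1\qquad\text{for all } r\ge0. \tag{5}
$$
By the contraction mapping theorem, the iterates $F^j(r)$ of every $r\in[0,\infty)$ converge to the same fixed point $r_*$.

### Uniqueness

Fix $k\ge1$. Restricting (3) to $E_k$ and applying (4) repeatedly gives
$$
\mu_k^{F^{n-k}(a)}\ \preceq\ \nu|_{E_k}\ \preceq\ \mu_k^{F^{n-k}(0)}\qquad(n\ge k).
$$
As $n\to\infty$, both bounds converge to $\mu_k^{r_*}$. The probabilities of increasing events determine a measure, so $\nu|_{E_k}=\mu_k^{r_*}$ for every $k$. Hence there is at most one wired measure.

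### Existence

Existence is classical (see [2, Theorem 10.82] or [6]), and [1] quotes it. We recall the standard argument for completeness.

Let $\nu_n$ be $\phi_n^{L_n}$, extended by opening all edges outside $E_n$. The marginal of $\nu_{n+1}$ on $E_n$ is a mixture of the measures $\phi_n^W$. So by (F2), the $\nu_n$ decrease stochastically to a weak limit $\nu$.

Fix an edge $e$. Let $K$ be the event that both endpoints of $e$ lie in infinite clusters of $\omega\setminus\{e\}$. If $e\in E_n$ and $A$ is an increasing cylinder event not depending on $e$, then
$$
\nu_n(A\cap\{e\in\omega\})=\hat p\,\nu_n(A)+(p-\hat p)\,\nu_n(A\cap K). \tag{6}
$$
The event $A\cap K$ is the intersection of increasing cylinder events $A_1\supseteq A_2\supseteq\cdots$. Since $\nu_n(A_m)$ decreases in both $n$ and $m$, the two limits commute, and $\nu_n(A\cap K)\to\nu(A\cap K)$. Thus (6) holds for $\nu$, and Dynkin's lemma extends it to all events $A$ not depending on $e$.

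This is the DLR condition for $\Lambda=\{e\}$. For a general finite $\Lambda$, condition on $\omega\setminus\Lambda$. The one-edge conditions give the required ratio between the probabilities of any two configurations on $\Lambda$ that differ in one edge, and these ratios determine the conditional law. So $\nu$ is a wired measure. ∎

## 3. Two by-products

Neither result in this section is needed for Theorem 1.

### Decay of boundary influence

Put $\beta=F'(r_*)$. By (5), $0<\beta\le 1/(d\hat p)<1$.

**Corollary 2.** *Under the hypotheses of Theorem 1, fix $k\ge1$ and $\theta\in(0,1]$. There is a constant $C$ such that for every $n\ge k$ and every $\theta$-wired $W\subseteq L_n$,*
$$
\mathbb E\,\bigl\|\phi_n^W|_{E_k}-\phi_n^{L_n}|_{E_k}\bigr\|_{\mathrm{TV}}\le C\beta^n .
$$

*Proof.* For each value of $W$, the two measures are ordered by (F2). A monotone coupling bounds their distance by the difference between their mean numbers of open edges in $E_k$. Let $N(r)$ be the mean number of open edges under $\mu_k^r$. By (2) and (4), the left side is at most
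$$
N\bigl(F^{n-k}(0)\bigr)-N\bigl(F^{n-k}(a)\bigr).
$$
By (5), the interval between $F^j(0)$ and $F^j(a)$ lies within $O(\lambda^j)$ of $r_*$. Since $F$ is smooth, $F'\le\beta\,(1+O(\lambda^j))$ on this interval. The product of the factors $1+O(\lambda^j)$ converges, so $|F^j(a)-F^j(0)|=O(\beta^j)$. Finally, $N$ is Lipschitz on bounded sets. ∎

The substitution $y=1+1/r$ conjugates $F$ to the map $g$ of [1], so $\beta$ equals their rate $\beta_*$. Markov's inequality then recovers the weak spatial mixing estimate stated in the introduction of [1]. The degree of the root plays no role, so this covers the $d$-ary tree as well. For the applications to dynamics, [1] also proves a stronger bound on the probability of an exceptional $W$, which we do not reprove.

### Irregular trees

**Theorem 3.** *Let $\Delta\ge3$, $q\ge1$ and $p>q/(\Delta+q-2)$. Every locally finite tree of minimum degree at least $\Delta$ has exactly one wired measure.*

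*Proof.* The existence proof is unchanged. So is (3), because every vertex has a $d$-ary subtree below it. The series and parallel laws still apply, but they now produce ghost resistances that vary from vertex to vertex. We keep $F$ and $r_*>0$ from the regular case.

Describe an edge of resistance $r$ by its *coupling* $J=\log(1+1/r)\in(0,\infty]$. By (1), the couplings of parallel edges add. The series law replaces $J$ by $f(J)$, where
$$
\frac1{e^{f(J)}-1}=\rho+\frac1{\hat p\,(e^J-1)} . \tag{7}
$$
The function $f$ is increasing, with $0<f(J)\le J$ and $f(\infty)<\infty$. In this coordinate $F$ becomes $J\mapsto d\,f(J)$, with fixed point $J_*=\log(1+1/r_*)$.

We need two inequalities. First, (5) gives $F(r)\ge r$ for $r\le r_*$. Equivalently,
$$
d\,f(y)\le y\qquad\text{for } y\ge J_*. \tag{8}
$$
Second, differentiate (7). Since $f(J)\le J$ and $(\sinh t)/t$ increases for $t>0$,
$$
f'(J)=\frac{\sinh^2(f(J)/2)}{\hat p\,\sinh^2(J/2)}\le\frac{f(J)^2}{\hat p\,J^2}.
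$$
Dividing by $f(J)^2$ and integrating gives
$$
\frac1{f(x)}-\frac1{f(y)}\le\frac1{\hat p}\Bigl(\frac1x-\frac1y\Bigr)\qquad\text{for } 0<x\le y<\infty. \tag{9}
$$

Fix $n>k\ge1$. For $v\in L_n$, set $x_v=\log(1+1/a)$ and $y_v=\infty$. For vertices closer to the root, set
$$
x_v=\sum_{w\text{ child of }v}f(x_w),\qquad y_v=\sum_{w\text{ child of }v}f(y_w).
$$
By (3) and the two laws, the marginal on $E_k$ of any wired measure lies between the ghost measures with couplings $(x_v)_{v\in L_k}$ and $(y_v)_{v\in L_k}$.

Induction from $L_n$ towards the root gives $x_v\le y_v$ and $y_v\ge d\,f(J_*)=J_*$. So for $w$ at distance less than $n$ from the root, (9) and (8) give
$$
\frac{f(y_w)}{f(x_w)}-1\le\frac{f(y_w)}{\hat p\,y_w}\Bigl(\frac{y_w}{x_w}-1\Bigr)\le\lambda\Bigl(\frac{y_w}{x_w}-1\Bigr).
$$
Put $\varepsilon_j=\max_{v\in L_j}(y_v/x_v-1)$. A ratio of sums of positive terms is at most the largest ratio of corresponding terms, so $\varepsilon_{j-1}\le\lambda\varepsilon_j$ for $k<j<n$. Also,
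$$
\varepsilon_{n-1}=\frac{f(\infty)}{f(\log(1+1/a))}-1
$$
does not depend on $n$. Hence $\varepsilon_k\to0$ as $n\to\infty$.

For $v\in L_k$ we have $J_*\le y_v\le\deg(v)f(\infty)$. The two coupling vectors therefore stay in a compact subset of $(0,\infty)^{L_k}$, and their difference tends to zero. By uniform continuity, so does the distance between the two ghost measures. Thus all wired measures agree on every $E_k$. ∎
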